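# Arnol'd diffusion and horseshoes for singly thermostated hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n-1$ harmonic oscillators and a pendulum that interact only through a weakly coupled Nosé–Hoover or logistic thermostat. For every $n\ge 2$ and every temperature, we prove that the adiabatic invariants of the oscillators can be made to follow any sufficiently slow path. This establishes Arnol'd diffusion for thermostated systems, with a polynomial bound on the diffusion time. We also prove that the Nosé-thermostated rotor and pendulum has a horseshoe at every temperature once the thermostat mass exceeds four times the mass of the pendulum.

## 1. Introduction

Nosé [20] represents the contact between a hamiltonian $H$ and a heat bath by the extended hamiltonian
$$G=H(q,p/s)+\frac{S^2}{2M}+T\ln s. \tag{1}$$
Here $M$ is the thermostat mass, and the temperature $T$ absorbs Boltzmann's constant and the number of degrees of freedom. In Hoover's variables [13] the equations of motion are
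$$\dot q=H_p,\qquad \dot p=-H_q-\varepsilon F'(\xi)\,p,\qquad \dot\xi=\varepsilon\,(p\cdot H_p-T), \tag{2}$$
with $\varepsilon^2=1/M$ and $F(\xi)=\xi^2/2$. The choice $F=\ln\cosh\xi$ gives the logistic thermostat of Tapias, Bravetti & Sanders [22].

Much of the rigorous work on (2) concerns stability. Legoll, Luskin & Moeckel find KAM tori for the weakly thermostated harmonic oscillator [17]. They also show that the averaged equations of a thermostated integrable system are integrable [18]. Butler obtains KAM tori for wider classes of thermostats in one degree of freedom [4], and in several [5].

Less is known about instability. In [3], Butler finds transverse homoclinic points for a thermostated rotor and pendulum. His theorem is set in a limit of high temperature, large momentum and small pendulum mass, and it assumes that a certain Fourier transform does not vanish. More recently, Szumiński & Llibre prove non-integrability of a trigonometric variant of the Nosé–Hoover oscillator [21].

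The system of [3] has a first integral that confines its orbits. That paper closes by asking for a proof of Arnol'd diffusion [1] in Nosé–Hoover thermostated systems with $n\ge2$ degrees of freedom, and names this as its motivating problem. We solve the problem for every $n\geq 2$, and we strengthen the horseshoe theorem.

### 1.1. Results: $n$ degrees of freedom

Let $d=n-1\ge1$, let $\Xi=\mathbf R$ or $\mathbf T^1$, and let
$$H=\sum_{j=1}^d E_j+h,\qquad E_j=\tfrac12(y_j^2+\omega_j^2x_j^2),\qquad h=\tfrac12p^2+V(q),\quad q\in\Xi, \tag{3}$$
with all $\omega_j>0$. We make three hypotheses.

- **(H1)** $k\cdot\omega\ne0$ for all $k\in\mathbf Z^d$ with $0<|k_1|+\dots+|k_d|\le4$.
- **(H2)** $V$ is $C^\infty$, $V(0)=V'(0)=0$ and $V''(0)=-\lambda^2<0$. The saddle of $h$ at the origin has a homoclinic orbit $(q_0(t),p_0(t))$, and $\int_{\mathbf R}p_0(t)^2e^{2i\omega_jt}\,dt\neq0$ for each $j$.
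- **(H3)** $F$ is $C^\infty$ and even, with $F(0)=0$, $F''(0)=1$ and $F(\infty)=\infty$. On $\xi>0$, $F'$ is positive and $\sqrt F$ is concave.

(H1) is automatic when $n=2$. For $V=\cos q-1$ the integral in (H2) is $8\pi\omega_j/\sinh(\pi\omega_j)$, so (H2) holds for all frequencies. (H3) holds for the Nosé–Hoover thermostat. It holds for the logistic thermostat because $2\ln\cosh\xi\le\sinh^2\xi$.

The functions
$$J_j=\ln E_j-\frac{H+F(\xi)}{T},\qquad j=1,\dots,d, \tag{4}$$
are adiabatic invariants of (2). Up to constants, they are the logarithms of the oscillators' actions in Nosé's variables. On the invariant manifold $\{q=p=0\}$, the values of $J$ label the closed orbits of the averaged equations, and the set of labels is
$$\mathcal D=\Big\{I\in\mathbf R^d \;\Big|\; \sum_j e^{I_j}<T/e\Big\}.$$

**Theorem 1.1.** *Let $n\ge2$ and $T>0$, and assume (H1)–(H3). For each compact $D\subset\mathcal D$ there are $c_1,C_1,\varepsilon_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and $\gamma:[0,\infty)\to D$ is any path with Lipschitz constant at most $c_1\varepsilon^4/\ln(1/\varepsilon)$, then (2) has a solution with*
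$$|J(t)-\gamma(t)|\le C_1\varepsilon\qquad\text{for all }t\ge0 .$$
*For $t\geq0$ these solutions lie in a compact set that depends only on $D$.*

**Corollary 1.1.** *Under the same hypotheses, let $I^-,I^+\in\mathcal D$. For all small $\varepsilon>0$, some orbit travels from $J=I^-+O(\varepsilon)$ to $J=I^++O(\varepsilon)$ in time $O(\varepsilon^{-4}\ln(1/\varepsilon))$. Moreover, the flow has positive topological entropy on a compact forward-invariant set.*

So a weak thermostat can redistribute energy among the oscillators in any proportion. For $n=2$ and $F=\xi^2/2$, the manifold $\{q=p=0\}$ carries the KAM tori of [17], and the orbits of Theorem 1.1 drift past them.

The proof alternates homoclinic excursions with long stays near a normally hyperbolic manifold. This scheme goes back to Arnol'd [1]. We use it in the form developed through the scattering map [8] and the separatrix map [23]. Capiński & Gidea [6] use cone conditions to steer an action with time estimates, and our construction is in a similar spirit.

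Two features of the thermostat need separate treatment. First, an excursion changes the adiabatic invariants only at order $\varepsilon^2$, and the only twist comes from the slow thermostat cycle. Second, the general shadowing lemmas of [11, 12] rely on Poincaré recurrence and give no time bound. We therefore construct the orbits directly.

### 1.2. Results: 2 degrees of freedom

The second result concerns the hamiltonian of [3],
$$H=\tfrac12p_1^2+\frac1{2m}p_2^2+V(q_2). \tag{5}$$

**Theorem 1.2.** *Let $V$ be $C^3$ and $2\pi$-periodic, with $qV'(q)<0$ for all small $q\neq0$. Let $k\geq 1$ be an integer, let $T>0$ and $\mu\ne0$, and suppose that*
$$M>4k^2m .$$
*Reduce the hamiltonian (1) of (5) at $p_1=\mu$. On every sufficiently high energy level, a return map of the reduced flow has a compact invariant set that factors onto the full shift on $2k+1$ symbols. In particular, if $M>4m$, each of these levels contains a horseshoe.*

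In the limit studied in [3], $M/m\to\infty$ and $T\to\infty$. Theorem 1.2 replaces this limit by an explicit inequality. It needs no Fourier condition, and the maximum of $V$ may be degenerate. Its horseshoes lie at high energy, whereas those of [3] lie near the saddle-centre. Proposition 3.1 below treats $\Xi=\mathbf R$ and the logistic thermostat as well, at weak coupling and again without a Fourier condition.

### 1.3. Outline

Theorem 1.1 and its corollary are proved in §2, and Theorem 1.2 in §3. Remaining questions are collected in §4.

## 2. Diffusion in a thermostated $n$-degree of freedom hamiltonian

Fix compact sets $D_1,D_2\subset\mathcal D$ with $D\subset\operatorname{int}D_1$ and $D_1\subset\operatorname{int}D_2$. Constants may depend on these sets and on $H,F,T$, but not on $\varepsilon$. Put
$$\Lambda=\ln(1/\varepsilon),\qquad \tau=\Lambda\,\varepsilon^{-2}.$$

Write $y_j=\sqrt{2E_j}\cos(\psi_j/2)$ and $\omega_jx_j=\sqrt{2E_j}\sin(\psi_j/2)$, and set $r_j=\ln E_j$, $\Omega=2\omega$. Then (2) becomes
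$$\begin{aligned}
\dot r_j&=-\varepsilon F'(\xi)(1+\cos\psi_j), & \dot q&=p,\\
\dot\psi_j&=\Omega_j+\varepsilon F'(\xi)\sin\psi_j, & \dot p&=-V'(q)-\varepsilon F'(\xi)p,\\
\dot\xi&=\varepsilon\Big(\sum_jE_j(1+\cos\psi_j)+p^2-T\Big).
\end{aligned}\tag{6}$$
We take $\psi\in\mathbf T^d$, since solutions lift to the original phase space. From (6),
$$\dot J_j=-\varepsilon F'(\xi)\cos\psi_j,\qquad \dot h=-\varepsilon F'(\xi)p^2. \tag{7}$$

Let $c=(r,\psi,\xi)$ and $N=\{q=p=0\}$. Denote the vector field on $N$ by $X_\varepsilon$ and its flow by $\Phi^t$. Along any solution of (6),
$$\dot c=X_\varepsilon(c)+\varepsilon p^2\,\partial_\xi. \tag{8}$$

### 2.1. The flow on $N$

Let $E=\sum E_j$. In the slow time $\varepsilon t$, the averaged equations on $N$ are
$$r_j'=-F'(\xi),\qquad \xi'=E-T. \tag{9}$$

**Lemma 2.1.** *For $I\in\mathcal D$, the set $\{J=I\}$ is a closed orbit of (9). It crosses $\xi=0$ transversely, once with $E<T$ and once with $E>T$. Its frequency $\nu_0(I)$ satisfies $\nabla\nu_0\ne0$.*

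*Proof.* Put $a=\ln(E/T)$ and $W(a)=e^a-1-a$. The differences $r_j-r_l=J_j-J_l$ are constant, and $(a,\xi)$ moves under the hamiltonian $TW(a)+F(\xi)$. Since
$$\sum_je^{J_j}=T\exp\big(-1-W(a)-F(\xi)/T\big),$$
the first two claims follow. For the third, it suffices to show that the period has positive derivative with respect to this hamiltonian.

Define $\alpha,\beta$, with the signs of $a,\xi$, by $\alpha^2/2=TW(a)$ and $\beta^2/2=F(\xi)$. The period on the circle $\alpha^2+\beta^2=R^2$ is
$$2\int_0^{\pi/2}\big[a_\alpha(R\cos t)+a_\alpha(-R\cos t)\big]\,\xi_\beta(R\sin t)\,dt .$$
By (H3), $\xi_\beta$ is positive and non-decreasing for $\beta>0$. Also $a_\alpha>0$. So it is enough to show that $a_{\alpha\alpha}=T^{-1}(W/W'^2)'$ is strictly increasing. This is Chicone's criterion [7]. One computes
$$(W/W'^2)''=e^aZ/W'^4,\qquad Z=e^{2a}+4e^a-5-4ae^a-2a .$$
Since $Z(0)=0$ and $Z'=4e^a(\sinh a-a)$, we have $Z>0$ for $a\neq0$. ∎

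**Lemma 2.2.** *For small $|\varepsilon|$ there are coordinates $(I,\phi,\theta)\in D_2\times\mathbf T^d\times\mathbf T^1$ on a part of $N$, smooth jointly with $\varepsilon$, in which $X_\varepsilon$ is*
$$\dot I=O(\varepsilon^5),\qquad\dot\phi=\Omega+\varepsilon^2B(I,\varepsilon)+O(\varepsilon^5),\qquad\dot\theta=\varepsilon\nu(I,\varepsilon)+O(\varepsilon^5). \tag{10}$$
*Each remainder is $\varepsilon^5$ times a smooth function. At $\varepsilon=0$ we have $I=J$, $\phi=\psi$ and $\nu=\nu_0$, and $\xi$ is a function of $(I,\theta)$ with a simple zero at $\theta=0$. As a function of $c$,*
$$\partial_\xi I_j=-\frac{F'(\xi)}T+\varepsilon\,\frac{\sin\psi_j}{\Omega_j}+O(\varepsilon|\xi|+\varepsilon^2). \tag{11}$$

*Proof.* The involution $\mathcal R(r,\psi,\xi)=(r,-\psi,-\xi)$ reverses $X_\varepsilon$. We perform four steps of averaging.

At step $l$, the coefficient $Z_l$ of $\varepsilon^l$ contains only Fourier modes with $|k_1|+\dots+|k_d|\le l$. By (H1), there is a unique vector field $Y_l$ with the same modes and zero mean such that $\Omega\cdot\partial_\psi Y_l=Z_l-\langle Z_l\rangle$. Conjugation by the time-one map of $\varepsilon^lY_l$ replaces $Z_l$ by its mean and preserves the bound on the modes at every order. By uniqueness $Y_l$ is $\mathcal R$-invariant, so reversibility is preserved too.

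In the resulting variables the field is, up to $O(\varepsilon^5)$,
$$\frac{d}{dt}(\bar r,\bar\xi)=\varepsilon Y(\bar r,\bar\xi,\varepsilon),\qquad \frac{d\bar\psi}{dt}=\Omega+\varepsilon^2\bar B(\bar r,\bar\xi,\varepsilon).$$
Here $Y(\cdot,0)$ is (9), and $Y$ is reversed by $\bar\xi\mapsto-\bar\xi$. By Lemma 2.1 and transversality, the orbits of $Y$ in the region considered meet $\bar\xi=0$ twice. They are therefore closed and symmetric.

Label each of these orbits by the value $I$ of $J(\bar r,0)$ at its crossing with $E<T$. Let $\theta$ be the uniformly rotating angle that vanishes at this crossing. Let $B$ be the mean of $\bar B$ over the orbit. Put $\phi=\bar\psi-\varepsilon\Gamma(I,\theta,\varepsilon)$, where $\nu\,\partial_\theta\Gamma=\bar B-B$. This gives (10).

By construction, $I$ is a function of $(\bar r,\bar\xi,\varepsilon)$ that is even in $\bar\xi$. Hence
$$I_j=J_j+\varepsilon\big(f_j(c)+g_j(r,\xi)\big)+O(\varepsilon^2),$$
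where $f_j$ has degree one and zero mean in $\psi$, and $g_j$ is even in $\xi$. Equations (7) and (10) force $f_j=F'(\xi)\sin\psi_j/\Omega_j$. Differentiation in $\xi$ gives (11). ∎

**Lemma 2.3.** *Let $I(0)=I_0+O(\varepsilon^2)$ with $I_0\in D_1$, and let $0\le t\le2\tau$. Then $I(t)=I(0)+O(\varepsilon^3\Lambda)$ along $\Phi^t$. If a variation has $\delta I=O(\varepsilon^2)$, $\delta\phi=O(1)$ and $\delta\theta=O(\varepsilon)$ at time $0$, then*
$$\delta I(t)=O(\varepsilon^2),\qquad \delta\phi(t)=O(1),\qquad \delta\theta(t)=\varepsilon t\,\nabla\nu_0(I_0)\cdot\delta I(0)+O(\varepsilon).$$

*Proof.* The first claim is immediate from (10). Suppose that the variation has remained within a fixed large bound up to time $t$. The variational equation of (10) then gives $\delta I(t)=\delta I(0)+O(\varepsilon^3\Lambda)$. It follows that $\delta\phi(t)=\delta\phi(0)+O(\varepsilon^2\Lambda)$ and
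$$\delta\theta(t)=\delta\theta(0)+\varepsilon t\,\nabla\nu_0(I_0)\cdot\delta I(0)+O(\varepsilon^2\Lambda^2).$$
These estimates show that the bound persists up to time $2\tau$. ∎

### 2.2. Passage near $N$

Multiply the terms of order $\varepsilon$ in (6) by a compactly supported function $\chi(r,\xi)$ that equals $1$ near the closed orbits of (9) with $J\in D_2$. The orbits that we construct will stay where $\chi=1$. Outside a compact set the modified equations do not depend on $(r,\xi)$, so $N$ may be treated as compact.

At $\varepsilon=0$, $N$ is normally hyperbolic and the flow on it is a translation. We apply the invariant manifold theorem [10, 14] with $\varepsilon$ adjoined as a variable. For small $\varepsilon$, the local stable and unstable manifolds of $N$ and their strong foliations have any prescribed finite smoothness, jointly with $\varepsilon$. Straightening them gives Fenichel coordinates $(u,v,w)$, with $|u|,|v|\le\delta$ and $w\in N$, in which
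$$\dot u=\lambda_+u,\qquad\dot v=-\lambda_-v,\qquad\dot w=X_\varepsilon(w)+uv\,g. \tag{12}$$
We take the coordinates and the functions $\lambda_\pm,g$ of $(u,v,w,\varepsilon)$ to be $C^{10}$, with $\lambda/2\le\lambda_\pm\le2\lambda$. On $N$ we have $w=c$. At $\varepsilon=0$, $w=c$ everywhere and $(u,v)$ depends only on $(q,p)$.

Choose signs so that the homoclinic orbit leaves through $\Pi^{\rm out}=\{u=\delta\}$ and returns through $\Pi^{\rm in}=\{v=\delta\}$. Choose its time origin on $\Pi^{\rm out}$.

The next lemma is a version of the estimates of Shilnikov and Deng (see [9]). We include the short proof.

**Lemma 2.4.** *Let $\delta$ and $\varepsilon$ be small. For $w\in N$ and $t\ge1/\varepsilon$, there is a unique $\mathsf u(w,t)>0$ such that the orbit of $(\mathsf u,\delta,w)$ first reaches $\Pi^{\rm out}$ at time $t$. Let $(\delta,\mathsf v,\mathsf w)$ be its exit point. Then*
$$\mathsf u,\qquad\mathsf v,\qquad\mathsf w-\Phi^t(w)$$
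*and their first derivatives in $(w,t)$ are $O(e^{-\lambda t/5})$. Along the passage, $uv$ and $w(s)-\Phi^s(w)$ obey the same bound.*

*Proof.* Consider a passage of duration $t\ge1/\varepsilon$. Then $u(s)\le\delta e^{-\lambda(t-s)/2}$ and $v(s)\le\delta e^{-\lambda s/2}$. Thus $uv\le e^{-\lambda t/2}$ and $\int_0^t(u+v)\,ds\le4\delta/\lambda$. Since $DX_\varepsilon=O(\varepsilon)$, Gronwall's inequality gives $w(s)-\Phi^s(w)=O(e^{-\lambda t/3})$.

Let $\zeta$ be a variation of $(\ln u,\ln v)$, and let $\varpi$ be the accompanying variation of $w$. By (12),
$$|\dot\zeta|\le C(u+v)|\zeta|+C|\varpi|,\qquad \dot\varpi=DX_\varepsilon\,\varpi+O(uv)\,(|\zeta|+|\varpi|).$$
Therefore $\varepsilon|\zeta|+|\varpi|$ grows by a factor of at most $Ce^{C\varepsilon t}$. For a unit initial variation, the second equation then yields
$$\varpi(s)=D\Phi^s\,\varpi(0)+O(e^{-\lambda t/4}).$$

Now vary only $\ln u(0)$, so that $\varpi=O(e^{-\lambda t/4})$. The first inequality shows that $|\zeta(t)-\zeta(0)|\le1/2$ if $\delta$ is small. Hence, wherever the exit time is at least $1/\varepsilon$, its derivative with respect to $\ln u(0)$ lies between two negative constants.

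The exit time is continuous and ranges from $0$ to $\infty$. So $\mathsf u$ exists, is unique and is $C^1$. The derivatives of $\ln\mathsf u$ and $\ln\mathsf v$ are $O(\varepsilon^{-1}e^{C\varepsilon t})$. The stated bounds now follow from the chain rule. ∎

### 2.3. The homoclinic excursion

The flow along the homoclinic orbit defines a map $(v,w)\mapsto(u',w')$ from $\Pi^{\rm out}$ to $\Pi^{\rm in}$, for small $v$ and $\varepsilon$. This map and its transit time are $C^{10}$, jointly with $\varepsilon$.

Let $\kappa\ne0$ be the value of $\partial_uh$, for $\varepsilon=0$, at the point where the homoclinic orbit meets $\Pi^{\rm in}$. Put $A=\int p_0^2\,dt$ and
$$K_j(\phi)=\frac1{\Omega_j}\int_{\mathbf R}p_0(t)^2\sin(\phi_j+\Omega_jt)\,dt .$$
By (H2), $K_j$ is a sinusoid in $\phi_j$ with non-zero amplitude.

**Proposition 2.1.** *Let $v=0$.*

1. *We have $u'=\varepsilon\mathcal M(w,\varepsilon)$ with $\mathcal M$ of class $C^9$, and $\mathcal M(w,0)=-\kappa^{-1}AF'(\xi)$ where $\chi=1$.*
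2. *Let $w=(I,\phi,\theta)$ with $I\in\operatorname{int}D_2$ and $\theta=\varepsilon\eta$. There are $C^2$ functions $b_0(I,\phi)$ and $b_1(I)\neq0$ such that*
$$\begin{aligned}
u'&=\varepsilon^2\big(b_1(I)\eta+b_0(I,\phi)\big)+O(\varepsilon^3),\\
I_j'&=I_j+\varepsilon^2K_j(\phi)+\kappa u'/T+O(\varepsilon^3),\\
\phi'&=O(1),\qquad\theta'=O(\varepsilon).
\end{aligned}\tag{13}$$
*These estimates hold in $C^1$ with respect to $(I,\phi,\eta)$, uniformly on compact sets.*

*Proof.* Since $u'=0$ at $\varepsilon=0$, we can write $u'=\varepsilon\mathcal M$.

Consider the following broken solution. It passes through $(\delta,0,w)$ at time $0$ and is followed until it reaches $(u',\delta,w')$. From then on it is the orbit of $(0,\delta,w')$. It is asymptotic to $N$ in both time directions. By (12), $|p(t)|\le Ce^{-\lambda|t|/2}$, and $p(t)\to p_0(t)$ as $\varepsilon\to0$.

At the break, $c$ jumps by $O(\varepsilon u')$ and $h$ jumps by $-(\kappa+O(\varepsilon))u'$. Since $h\to0$ at both ends,
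$$(\kappa+O(\varepsilon))\,u'=-\varepsilon\int_{\mathbf R}\chi\,F'(\xi)\,p^2\,dt. \tag{14}$$
Dominated convergence gives (1).

In the coordinates of Lemma 2.2, $\mathcal M$ vanishes at $\theta=\varepsilon=0$. Its $\theta$-derivative there is $b_1=-\kappa^{-1}A\,\partial_\theta\xi\ne0$. Taylor's formula gives the first line of (13). The third line holds because the map is smooth and $\theta'=\theta$ at $\varepsilon=0$.

For the second line, note that now $|\xi(t)|\le C\varepsilon(1+|t|)$ and that $c$ jumps by $O(\varepsilon^3)$ at the break. Integrate (8) over $|t|\le\varepsilon^{-1/2}$, where $\chi=1$. At the two ends of this interval, $c(t)$ is exponentially close to the $\Phi$-orbits of $w$ and $w'$. So (10) and (11) give
$$\begin{aligned}
I'_j-I_j&=\varepsilon\int p^2\,\partial_\xi I_j\,dt+O(\varepsilon^3)\\
&=-\frac\varepsilon T\int F'(\xi)p^2\,dt+\frac{\varepsilon^2}{\Omega_j}\int p^2\sin\psi_j\,dt+O(\varepsilon^3).
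\end{aligned}$$
By (14), the first term is $\kappa u'/T+O(\varepsilon^3)$. Since $\psi(t)\to\phi+t\Omega$, the second term is $\varepsilon^2K_j(\phi)+o(\varepsilon^2)$.

Thus $I_j'-I_j-\varepsilon^2K_j-\kappa u'/T$ is $o(\varepsilon^2)$ at each point. It is also a $C^4$ function of $(I,\phi,\eta,\varepsilon)$, so it is $O(\varepsilon^3)$ in $C^1$. ∎

An excursion that returns close to $N$ therefore changes $I$ by about $\varepsilon^2K(\phi)$. The next lemma shows that a bounded delay can give this change a positive component in any chosen direction.

**Lemma 2.5.** *There are $c_0,L_0>0$ and $0<\sigma_1\le1$ with the following property. For each $I_0\in D_1$, $\phi_0\in\mathbf T^d$ and unit vector $\mathbf e\in\mathbf R^d$, there is $\sigma_*\in[0,L_0]$ such that for $|\sigma-\sigma_*|\le\sigma_1$,*
$$\mathbf e\cdot K(\phi_0+\sigma\Omega)\ge2c_0,\qquad \Big|\frac d{d\sigma}\,\nabla\nu_0(I_0)\cdot K(\phi_0+\sigma\Omega)\Big|\ge2c_0. \tag{15}$$

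*Proof.* The $\Omega_j$ are distinct by (H1). So $\sigma\mapsto\mathbf e\cdot K(\phi_0+\sigma\Omega)$ is a trigonometric sum with zero mean and positive mean square. It is therefore positive on some open interval in $\sigma>0$.

By Lemma 2.1, the derivative in (15) is a non-zero trigonometric sum, so its zeros are isolated. Hence both left-hand sides of (15) are positive at some $\sigma_*>0$. This condition is open in $(I_0,\phi_0,\mathbf e)$, and compactness gives uniform constants. ∎

### 2.4. Sheets

Fix $L>L_0+1$ such that $L>1+|b_0/b_1|$ on $D_1\times\mathbf T^d$.

**Definition 2.1.** A *sheet* with data $(I_0,\phi_0,t_0)$ is a $C^1$ map
$$[-L,L]^2\ni(\sigma,\eta)\longmapsto\big((v,I,\phi,\theta),\,\mathsf t\big)\in\Pi^{\rm out}\times\mathbf R$$
such that $\theta=\varepsilon\eta$ and, in the $C^1$ norm,
$$\|v\|\le\varepsilon^3,\qquad\|I-I_0\|\le\Lambda^{-1/2}\varepsilon^2,$$
$$\|\phi-\phi_0-\sigma\Omega\|\le\Lambda^{-1/2},\qquad\|\mathsf t-t_0-\sigma\|\le\Lambda^{-1/2}.$$

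Each point of a sheet determines a solution, namely the one that occupies the given point of $\Pi^{\rm out}$ at time $\mathsf t$. The parameter $\eta$ will be used to hit the stable manifold of $N$. The parameter $\sigma$ will be used to choose the change in $I$.

**Proposition 2.2.** *There is $C_0$ such that the following holds for all small $\varepsilon$. Take a sheet with data $(I_0,\phi_0,t_0)$, where $I_0\in D_1$. Take also a unit vector $\mathbf e$ and a time $t_1$ with $|t_1-t_0-\tau|\le\tau/4$. Then there is a sheet with data $(\tilde I_0,\tilde\phi_0,\tilde t_0)$ such that*
$$\mathbf e\cdot(\tilde I_0-I_0)\ge c_0\varepsilon^2,\qquad|\tilde I_0-I_0|\le C_0\varepsilon^2,\qquad|\tilde t_0-t_1|\le C_0/\varepsilon. \tag{16}$$
*There is a continuous map from the new parameter square to the old one under which corresponding points determine the same solution. Between the two sheets, this solution stays in a fixed compact subset of $\{\chi=1\}$ and satisfies $|J-I_0|\le C_0\varepsilon$.*

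*Proof.* Call a quantity *negligible* if it is $O(e^{-b\tau})$ for some $b>0$. Multiplication by a power of $\varepsilon$ or by $e^{C\varepsilon\tau}$ preserves this property. All estimates below are uniform in the given sheet. Take $\sigma_*$ from Lemma 2.5.

*Step 1: the excursion.* Replacing $v$ by $0$ changes the image in $\Pi^{\rm in}$ by $O(\varepsilon^3)$ in $C^1$. So by (13), in $C^1$ with respect to $(\sigma,\eta)$,
$$\begin{aligned}
u'&=\varepsilon^2\big(b_1(I_0)\eta+b_0(I_0,\phi_0+\sigma\Omega)+o(1)\big),\\
I_j'&=I_{0,j}+\varepsilon^2\big(K_j(\phi_0+\sigma\Omega)+o(1)\big)+\kappa u'/T .
\end{aligned}$$

*Step 2: prescribing the passage time.* For $|\sigma-\sigma_*|\le\sigma_1$ and $t\in[\tau/2,2\tau]$, consider the equation
$$u'(\sigma,\eta)=\mathsf u\big(w'(\sigma,\eta),t\big).$$
The right-hand side and its derivatives are negligible by Lemma 2.4. By the choice of $L$, the function $\varepsilon^{-2}u'$ takes values of opposite sign, bounded away from $0$, at $\eta=\pm L$. Its $\eta$-derivative is close to $b_1(I_0)$.

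So there is a unique solution $\eta(\sigma,t)$. It is $C^1$, with $\partial_\sigma\eta=O(1)$ and $\partial_t\eta$ negligible. Along this solution $u'$ is negligible in $C^1$. Regard $w'$ as a function of $(\sigma,t)$. Then $\partial_tw'$ is negligible, $\partial_\sigma\phi'=O(1)$, $\partial_\sigma\theta'=O(\varepsilon)$, and
$$I'=I_0+\varepsilon^2\big(K(\phi_0+\sigma\Omega)+o(1)\big)\quad\text{in }C^1. \tag{17}$$

*Step 3: the passage.* The orbit with parameters $(\sigma,t)$ reaches $\Pi^{\rm out}$ after a further time $t$. Let $(v'',w'')$ be its exit point and $\mathsf t''$ its exit time. By Lemma 2.4, $v''$ and $w''-\Phi^t(w')$ are negligible in $C^1$. Hence (10) gives
$$\partial_tI''=O(\varepsilon^5),\qquad\partial_t\phi''=\Omega+O(\varepsilon^2),\qquad\partial_t\theta''=\varepsilon\big(\nu_0(I_0)+o(1)\big), \tag{18}$$
and $\partial_t\mathsf t''-1$ is negligible.

Next, Lemma 2.3 and (17) give $\partial_\sigma I''=O(\varepsilon^2)$, $\partial_\sigma\phi''=O(1)$ and
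$$\partial_\sigma\theta''=\varepsilon^3t\Big(\frac d{d\sigma}\,\nabla\nu_0(I_0)\cdot K(\phi_0+\sigma\Omega)+o(1)\Big)+O(\varepsilon).$$
Also $\partial_\sigma\mathsf t''=O(1)$. Since $t\ge\tau/2$, (15) shows that $\partial_\sigma\theta''$ has constant sign and
$$|\partial_\sigma\theta''|\ge\tfrac12c_0\,\varepsilon\Lambda. \tag{19}$$

*Step 4: the new sheet.* By (18), there is $t_*=t_1-t_0+O(1/\varepsilon)$ with $\theta''(\sigma_*,t_*)=0\bmod2\pi$. Use the lift of $\theta''$ that vanishes at this point, and introduce the new parameters
$$\tilde\sigma=t-t_*,\qquad\tilde\eta=\theta''/\varepsilon .$$
For $|\tilde\sigma|\le L$, (18) gives $\theta''(\sigma_*,t)=O(\varepsilon)$. By (19), each $(\tilde\sigma,\tilde\eta)\in[-L,L]^2$ therefore determines a unique $\sigma$, and
$$\sigma-\sigma_*=O(1/\Lambda)\quad\text{in }C^1 .$$

Let $\tilde I_0,\tilde\phi_0,\tilde t_0$ be the values of $I'',\phi'',\mathsf t''$ at $(\sigma_*,t_*)$. By Step 3, in $C^1$ with respect to $(\tilde\sigma,\tilde\eta)$,
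$$I''=\tilde I_0+O(\varepsilon^2/\Lambda),\qquad\phi''=\tilde\phi_0+\tilde\sigma\Omega+O(1/\Lambda),\qquad\mathsf t''=\tilde t_0+\tilde\sigma+O(1/\Lambda),$$
and $v''$ is negligible. Since $O(1/\Lambda)\le\Lambda^{-1/2}$ for small $\varepsilon$, this is a sheet.

By (17) and Lemma 2.3,
$$\tilde I_0=I_0+\varepsilon^2\big(K(\phi_0+\sigma_*\Omega)+o(1)\big).$$
Together with (15) and $\tilde t_0=t_0+t_*+O(1)$, this proves (16).

It remains to follow $J$ between the sheets. On the old sheet and during the passage, $c=w+O(\varepsilon)$ and $h=O(|uv|+\varepsilon)=O(\varepsilon)$. There $I(w)=I_0+O(\varepsilon^2)$, by Lemmas 2.3 and 2.4, so $J=I_0+O(\varepsilon)$. The excursion takes a bounded time, during which $\dot J=O(\varepsilon)$. In particular $(r,\xi)$ stays $O(\varepsilon)$-close to the closed orbit $\{J=I_0\}$ of (9), and the pendulum stays near its homoclinic loop. ∎

### 2.5. Proofs of Theorem 1.1 and Corollary 1.1

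*Proof of Theorem 1.1.* Let $c_1=c_0/2$ and $\gamma_i=\gamma(i\tau)$, so that $|\gamma_{i+1}-\gamma_i|\le c_0\varepsilon^2/2$. Start with the sheet
$$v=0,\qquad I=\gamma_0,\qquad\phi=\sigma\Omega,\qquad\theta=\varepsilon\eta,\qquad\mathsf t=\sigma-L .$$
Suppose that the $i$-th sheet has been constructed, with data $(I^i,\phi^i,t^i)$ and $|t^i-i\tau|\le C_0/\varepsilon$. Apply Proposition 2.2 with $t_1=(i+1)\tau$ and with $\mathbf e$ pointing from $I^i$ to $\gamma_i$. If these two points coincide, take any $\mathbf e$.

Put $d_i=|I^i-\gamma_i|$. If $d_i\ge C_0^2\varepsilon^2/c_0$, then (16) gives
$$|I^{i+1}-\gamma_i|^2\le d_i^2-2c_0\varepsilon^2d_i+C_0^2\varepsilon^4\le(d_i-c_0\varepsilon^2/2)^2,$$
and so $d_{i+1}\le d_i$. Otherwise $d_{i+1}\le(C_0^2/c_0+C_0+c_0)\varepsilon^2$. Hence $d_i=O(\varepsilon^2)$ uniformly in $i$. In particular $I^i\in D_1$, so the construction continues indefinitely.

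The parameter squares of the successive sheets map onto a nested sequence of non-empty compact subsets of the first square. A point of their intersection determines a solution that passes through every sheet. This solution stays where $\chi=1$, so it solves (6). Between the $i$-th sheet and the next it satisfies
$$J(t)=I^i+O(\varepsilon)=\gamma(t)+O(\varepsilon).\qquad∎$$

*Proof of Corollary 1.1.* The set $\mathcal D$ is convex. For the first claim, let $D$ be the segment from $I^-$ to $I^+$, and let $\gamma$ traverse it at the maximal allowed speed.

For the second, take $I^-\ne I^+$ and let $t_\varepsilon$ be the time needed to traverse the segment. Any word of length $l$ in the letters $I^\pm$ is the list of values of an admissible path at times $0,t_\varepsilon,\dots,(l-1)t_\varepsilon$. For small $\varepsilon$, the $2^l$ corresponding orbits are separated at these times by a distance independent of $l$. They all remain in one compact set. So the entropy on the largest forward-invariant subset of that set is at least $(\ln2)/t_\varepsilon$. ∎

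## 3. Horseshoes in a thermostated 2-degree of freedom hamiltonian

### 3.1. Weak coupling

Take $H=\frac12\rho^2+h(q,p)$ in (2), where $\rho>0$ is the momentum of a rotor whose angle is ignored. The function $\mathcal E=H+F(\xi)-T\ln\rho$ is a first integral. The plane $\{q=p=0\}$ contains one equilibrium, the saddle-centre. Each higher level of $\mathcal E$ meets this plane in one closed orbit.

**Proposition 3.1.** *Let $T>0$. Assume (H3), and assume (H2) without the condition on the integrals. Fix a level of $\mathcal E$ above that of the saddle-centre. For all small $\varepsilon>0$, the closed orbit in $\{q=p=0\}$ has a homoclinic orbit that is transverse within the level.*

*Proof.* The coordinates (12) and part (1) of Proposition 2.1 are obtained exactly as before, with $c=(\ln\rho,\xi)$. The closed orbit does not depend on $\varepsilon$, and it crosses $\xi=0$ transversely. So the restriction of $\mathcal M(\cdot,\varepsilon)$ to it has a simple zero for small $\varepsilon$.

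Hence the unstable manifold of the closed orbit crosses the stable manifold $\{u=0\}$ of the plane transversely. By conservation of $\mathcal E$, the intersection lies on the stable manifold of the same closed orbit. ∎

### 3.2. High energy

We turn to Theorem 1.2, and may assume $\mu>0$. Put
$$q=q_2\in\mathbf R,\qquad z=\frac{p_2}{\mu\sqrt m},\qquad\rho=\frac\mu s,\qquad\xi=\frac SM ,$$
and multiply the vector field of (1) by $s$. The reduced equations become
$$\dot q=\frac{\rho z}{\sqrt m},\qquad\dot z=-\frac{V'(q)}{\sqrt m\,\rho},\qquad\dot\rho=-\xi\rho,\qquad M\dot\xi=\rho^2(1+z^2)-T. \tag{20}$$
Their first integral is
$$\mathcal E=G-T\ln\mu=\tfrac12\rho^2(1+z^2)+V(q)+\tfrac12M\xi^2-T\ln\rho. \tag{21}$$

Write $\mathcal E=R^2/2$. All estimates below are uniform as $R\to\infty$. On the level set, let $\Sigma^\pm=\{\rho=1,\ \pm\xi>0\}$. For bounded $z$ these are cross-sections with coordinates $(q,z)$. Put
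$$g(z)=\pi\sqrt{\frac Mm}\;\frac z{\sqrt{1+z^2}} .$$
Since $M>4k^2m$, we can choose $0<\delta<1$ and $U>1$ such that
$$qV'(q)<0\ \text{ for }0<|q|\le2\delta,\qquad g(U-1)>2\pi k+4\delta. \tag{22}$$

The next two lemmas show that the return map is a displacement of $q$ by $g(z)$ composed with a very strong kick to $z$. This is the situation of the anti-integrable limit of Aubry & Abramovici [2].

**Lemma 3.1.** *The orbit of $(q,z)\in\Sigma^-$, with $|z|\le U$, next meets $\{\rho=1\}$ at the point $(q+g(z),z)+o(1)$ of $\Sigma^+$.*

*Proof.* Put $P=\rho\sqrt{1+z^2}$. While $\rho\ge1$, (21) gives $\rho\le2R$ and $P^2+M\xi^2=R^2+O(\ln R)$.

Let $\xi_1=R/(2\sqrt M)$. Initially $\xi<-\xi_1$. When $|\xi|\le\xi_1$ we have $M\dot\xi\ge R^2/3$. So $\xi$ crosses this interval at most once, upwards, in time $O(1/R)$. Before and after the crossing, $\ln\rho$ is monotone with speed at least $\xi_1$.

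The orbit therefore returns to $\rho=1$ in time $O(R^{-1}\ln R)$, and $z$ changes by $o(1)$. At the return $P=O(1)$, so $\xi>\xi_1$.

By (20), $\dot P=-\xi P+O(1)$ and $M\dot\xi=P^2+O(1)$. So the angle $\alpha=\arctan(\sqrt M\xi/P)$ satisfies $\dot\alpha=P/\sqrt M+O(1/R)$. This angle runs from $-\pi/2+o(1)$ to $\pi/2+o(1)$. Hence $\int P\,dt=\pi\sqrt M+o(1)$. Since $\dot q=Pz/\sqrt{m(1+z^2)}$, the change in $q$ is $g(z)+o(1)$. ∎

Now start on $\Sigma^+$ with $|z|<U$. *Stop* the orbit at the first positive time at which $|z|=U$ or $\rho=1$.

**Lemma 3.2.** *The orbit stops in time $O(R)$, and until then $q$ changes by $o(1)$. If it stops with $\rho=1$, then it stops on $\Sigma^-$, and $\int dt/\rho$ along it tends to $\infty$ with $R$.*

*Proof.* Before the stop, $M\xi^2=R^2+2T\ln\rho+O(1)$, so $\xi=O(R)$. Let $\rho_1=e^{-\mathcal E/2T}$. For $\rho\ge\rho_1$, $|\xi|$ is comparable to $R$. For $\rho\le\rho_1$, we have $M\dot\xi\le-T/2$.

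Thus, unless the orbit stops earlier, $\rho$ first decreases to $\rho_1$. It stays below $\rho_1$ for a time $O(R)$, and then increases to $1$ with $\xi<0$. Each of the two monotone stages also takes time $O(R)$.

On the monotone stages $dt=|d\rho|/(\rho|\xi|)$. Therefore $\int\rho\,dt=O(1/R)+O(R\rho_1)=o(1)$, which bounds the change in $q$. A complete monotone stage contributes at least $C^{-1}(\rho_1^{-1}-1)/R$ to $\int dt/\rho$, and this tends to $\infty$. ∎

*Proof of Theorem 1.2.* We construct a topological horseshoe by stretching paths, as in [16]. Let
$$Q=\{|q|\le\delta,\ |z|\le U-\tfrac12\}\subset\Sigma^+ .$$
A *crossing* is a path in $Q$ that joins the sides $q=\pm\delta$. By Lemma 3.2, orbits from $Q$ satisfy $|q|\le2\delta$ until they stop.

*The stopping point depends continuously on the initial point in $Q$.* Suppose that an orbit stops at $z=U$. There $\dot z\ge0$, so $q\ge0$ by (22). If $q=0$, then $\dot q>0$ implies that $q<0$ and $\dot z<0$ just before the stop. This would give $z>U$ just before the stop, which is impossible. So $q>0$ and $\dot z>0$.

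The level $z=U$ is therefore reached transversely, and likewise $z=-U$. The section $\Sigma^-$ is also transverse to the flow. Continuity follows.

*Crossings are stretched.* An orbit that starts at $q=\delta$ keeps $q\ge\delta/2$, so $\dot z\ge C^{-1}/\rho$. By Lemma 3.2 it stops at $z=U$. Similarly, an orbit that starts at $q=-\delta$ stops at $z=-U$.

Hence every crossing has a subpath along which the stopping value of $z$ runs from $-U$ to $U$ and lies strictly between them in the interior. The interior points of this subpath stop on $\Sigma^-$. By continuity, so do its endpoints.

Apply Lemma 3.1 to the resulting path in $\Sigma^-$. By (22), its image in $\Sigma^+$ runs from $q<-2\pi k-\delta$ to $q>2\pi k+\delta$. Wherever the image has $|q|\le2\pi k+\delta$, (22) also gives $|z|\le U-\frac12$. So for each integer $j$ with $|j|\le k$, the image contains a crossing of the translate $Q+(2\pi j,0)$.

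*Symbolic dynamics.* Let $Q_j\subset Q$ consist of the points that stop on $\Sigma^-$ and then reach $\Sigma^+$ in $Q+(2\pi j,0)$. The sets $Q_j$ are compact and disjoint. The return map $f$ to $\Sigma^+$, with $q$ taken modulo $2\pi$, is continuous and injective on their union.

We have shown that every crossing has a subpath in $Q_j$ whose image under $f$ is again a crossing. By induction, every finite word in $\{-k,\dots,k\}$ is the itinerary of some point. By compactness, so is every bi-infinite word. The maximal invariant set of $f$ in $\bigcup_j Q_j$ therefore factors onto the full shift on $2k+1$ symbols.

The return times are bounded. So the $C^2$ flow on the three-dimensional energy level has a compact invariant set, free of equilibria, with positive topological entropy. Such a flow has a horseshoe by Katok's theorem [15], in its version for flows [19]. ∎

## 4. Conclusion

A weak single thermostat destroys all the adiabatic invariants of a chain of uncoupled oscillators accompanied by a pendulum, and these invariants can be steered along any path in $\mathcal D$. The diffusing orbits are specially chosen, and we make no claim about typical orbits. The following questions are not settled here.

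1. Is the time scale $\varepsilon^{-4}\ln(1/\varepsilon)$ optimal? One well-phased excursion per thermostat cycle would give $\varepsilon^{-3}$.
2. Does Theorem 1.1 extend to anharmonic oscillators, or to frequencies that violate (H1)?
3. For fixed $\varepsilon$, can a diffusing orbit leave every compact set?
4. Does the thermostated rotor and pendulum have a horseshoe whenever $M\le4m$?

## References

[1] V. I. Arnol'd. Instability of dynamical systems with many degrees of freedom. *Dokl. Akad. Nauk SSSR* 156 (1964), 9–12.

[2] S. Aubry and G. Abramovici. Chaotic trajectories in the standard map. The concept of anti-integrability. *Physica D* 43 (1990), 199–219.

[3] L. T. Butler. Horseshoes for singly thermostated hamiltonians. arXiv:1909.02995.

[4] L. T. Butler. Invariant tori for a class of singly thermostated hamiltonians. arXiv:1806.10198.

[5] L. T. Butler. Invariant tori for multi-dimensional integrable hamiltonians coupled to a single thermostat. arXiv:2107.06830.

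[6] M. J. Capiński and M. Gidea. Arnold diffusion, quantitative estimates, and stochastic behavior in the three-body problem. *Comm. Pure Appl. Math.* 76 (2023), 616–681.

[7] C. Chicone. The monotonicity of the period function for planar Hamiltonian vector fields. *J. Differential Equations* 69 (1987), 310–321.

[8] A. Delshams, R. de la Llave and T. M. Seara. Geometric properties of the scattering map of a normally hyperbolic invariant manifold. *Adv. Math.* 217 (2008), 1096–1153.

[9] B. Deng. Homoclinic bifurcations with nonhyperbolic equilibria. *SIAM J. Math. Anal.* 21 (1990), 693–720.

[10] N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. *J. Differential Equations* 31 (1979), 53–98.

[11] V. Gelfreich and D. Turaev. Arnold diffusion in a priori chaotic symplectic maps. *Comm. Math. Phys.* 353 (2017), 507–547.

[12] M. Gidea, R. de la Llave and T. M. Seara. A general mechanism of diffusion in Hamiltonian systems: qualitative results. *Comm. Pure Appl. Math.* 73 (2020), 150–209.

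[13] W. G. Hoover. Canonical dynamics: equilibrium phase space distributions. *Phys. Rev. A* 31 (1985), 1695–1697.

[14] M. W. Hirsch, C. C. Pugh and M. Shub. *Invariant manifolds.* Lecture Notes in Mathematics 583, Springer, 1977.

[15] A. Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. *Publ. Math. IHÉS* 51 (1980), 137–173.

[16] J. Kennedy and J. A. Yorke. Topological horseshoes. *Trans. Amer. Math. Soc.* 353 (2001), 2513–2530.

[17] F. Legoll, M. Luskin and R. Moeckel. Non-ergodicity of the Nosé–Hoover thermostatted harmonic oscillator. *Arch. Ration. Mech. Anal.* 184 (2007), 449–463.

[18] F. Legoll, M. Luskin and R. Moeckel. Non-ergodicity of Nosé–Hoover dynamics. *Nonlinearity* 22 (2009), 1673–1694.

[19] Z. Lian and L.-S. Young. Lyapunov exponents, periodic orbits, and horseshoes for semiflows on Hilbert spaces. *J. Amer. Math. Soc.* 25 (2012), 637–665.

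[20] S. Nosé. A unified formulation of the constant temperature molecular dynamics method. *J. Chem. Phys.* 81 (1984), 511–519.

[21] W. Szumiński and J. Llibre. Trigonometric Nosé–Hoover oscillator: chaos, periodic orbits and integrability. arXiv:2609.19958.

[22] D. Tapias, A. Bravetti and D. P. Sanders. Ergodicity of one-dimensional systems coupled to the logistic thermostat. *CMST* 23 (2017), 11–18.

[23] D. Treschev. Evolution of slow variables in a priori unstable Hamiltonian systems. *Nonlinearity* 17 (2004), 1803–1841.
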